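\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\PG{{\rm PG}}
\newcommand\GF{{\rm GF}}
\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\cal A}}
\renewcommand\H{{\cal H}}
\renewcommand\S{{\cal S}}
\newcommand\li{\ell_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{0.5em}}{\null\hfill$\square$\par\medskip}

\begin{document}
\title{Projective planes of even order that contain no oval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

AMS code: 51E21, 51E15.

Keywords: finite projective plane, Bruck-Bose representation, Andr\'e plane, oval, hyperoval

\begin{abstract}
The only projective planes of even order known to contain no oval have order $16$, and were identified by computer. We show that such a plane of order $2^e$ exists for every composite $e\ge6$. The examples are the duals of certain Andr\'e planes. In the Bruck-Bose representation, the lines of a dual hyperoval are subspaces that cover each affine point zero or two times. We derive linear equations from this covering, and show that no dual hyperoval can satisfy them if the spread is divided evenly enough among several regular spreads. The proof uses neither a computer nor any classification of hyperovals.
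\end{abstract}

\section{Introduction}

We work with translation planes in the representation of Andr\'e \cite{andre} and Bruck and Bose \cite{bruckbose}. Let $\S$ be a spread of a $2d$-dimensional vector space $V$ over $\GF(q)$, that is, a set of $d$-dimensional subspaces that partition the non-zero vectors. The vectors of $V$ and the cosets of the elements of $\S$ are the points and lines of an affine plane of order $q^d$. Adjoining a line $\li$, with one point for each element of $\S$, gives a projective plane. Regular (Desarguesian) spreads give the plane $\PG(2,q^d)$.

The following notation is fixed throughout. Let $q=2^\kappa\ge4$ and $d\ge2$, and put
\[
e=\kappa d,\qquad n=q^d=2^e,\qquad \theta=\frac{n-1}{q-1},\qquad F=\GF(n),\qquad V=F^2.
\]
For $k\in\GF(q)^*$, the {\em Andr\'e set} $D_k=\{m\in F: m^\theta=k\}$ consists of the $\theta$ elements of norm $k$. Every function $\lambda\colon\GF(q)^*\to\Z_d$ gives a translation plane, the {\em Andr\'e plane} $\A(\lambda)$ \cite{andre}, whose affine lines are
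\[
x=b,\qquad y=b,\qquad y=mx^{q^{\lambda(k)}}+b\quad(k\in\GF(q)^*,\ m\in D_k),
\]
where $b\in F$. These lines have {\em slope} $\infty$, $0$ and $m$ respectively, and {\em intercept} $b$. We call $\lambda(k)$ the {\em twist} of $D_k$, and write $s_i$ for the number of Andr\'e sets with twist $i$. The spread is regular when $\lambda$ is constant. In general it is assembled from pieces of up to $d$ regular spreads, one for each twist.

An {\em oval} of a projective plane of order $n$ is a set of $n+1$ points, no three collinear. As $n$ is even, every oval extends to a {\em hyperoval}, which is a set of $n+2$ points meeting each line in zero or two points \cite{qvist}. A {\em dual hyperoval} is a set of $n+2$ lines such that each point lies on zero or two of them. So a plane of even order has a dual hyperoval if and only if its dual plane has an oval.

The existence of ovals in non-Desarguesian planes is an old problem; see \cite{aguglia,bkns}. Most of the work on it is constructive. Ovals inherited from a Desarguesian plane were studied by Korchm\'aros \cite{korch}, and examples of even order are known in Hall planes \cite{opp} and in Andr\'e planes \cite{bhj}. In the other direction, a computer search by Penttila, Royle and Simpson \cite{prs} showed that some planes of order $16$ have no hyperoval. To our knowledge these are the only planes of even order known to have no oval. The negative results for larger orders concern hyperovals of a special kind. Aguglia and Giuzzi \cite{aguglia} showed that regular hyperovals are not inherited by certain dual Andr\'e planes, and Allen and Sheekey \cite{allen} found a semifield plane of order $64$ with no translation hyperoval. One difficulty is that hyperovals have not been classified even in $\PG(2,2^e)$, so they cannot be excluded one family at a time.

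A similar covering condition appears in work of Barwick and Jackson \cite{bj}. For $q$ odd, they consider $q^2$ affine points of $\PG(4,q)$ and a family of planes that covers every other affine point zero or two times. From this covering and two incidence conditions they recover a regular spread at infinity, and they show that the points form an arc for no other spread. Thus a zero-or-two covering by subspaces can force the spread to be regular. The affine lines of a dual hyperoval also form a zero-or-two covering of the Bruck-Bose space. The arguments in \cite{bj} are synthetic, whereas we read the covering modulo $2$. This gives the equations of the next lemma.

We say that $\tau\in\Z_d$ is {\em linked} to an integer $j$ if
\begin{equation}\label{eq:link}
(q^\tau-1)j\equiv1-2^t\pmod{n-1}
\end{equation}
for some $t$ with $0\le t<e$. This $t$ is then unique, and we denote it by $t(\tau,j)$.

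\begin{lemma}\label{lem:equations}
Let $\H$ be a dual hyperoval of $\A(\lambda)$. For $m\in F\cup\{\infty\}$, let $\Delta(m)$ be the sum of the intercepts of the affine lines of $\H$ with slope $m$.
\begin{enumerate}
\item If $\li\in\H$, then $\H$ has exactly one affine line of each slope $m$, and its intercept is $\Delta(m)$. If $\li\notin\H$, then $\Delta(m)\ne0$ for exactly $n/2+1$ slopes $m$.
\item We have $\sum_{m\in F}\Delta(m)=0$.
\item Let $\mu\in\Z_d$, and let $j$ be even with $2\le j\le n-4$. Then
\[
\sum_k\ \sum_{m\in D_k} m^{q^\tau j}\,\Delta(m)^{2^{t(\tau,j)}}=0,
\]
where $\tau=\mu-\lambda(k)$, and the outer sum is over those $k\in\GF(q)^*$ for which $\tau$ is linked to $j$.
\end{enumerate}
\end{lemma}

For most $j$, only $\tau=0$ is linked to $j$. So most of the equations in part 3 must be satisfied separately by each regular piece of the spread, and a small piece has too few slopes to allow this in any non-trivial way. This leads to our main result.

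\begin{theorem}\label{mainthm}
Let $q\ge4$ be even, and suppose that the Andr\'e plane $\A(\lambda)$ of order $q^d$ satisfies one of the following conditions:
\begin{itemize}
\item[{\rm (A1)}] $d=4$ or $d$ is a prime with $d\ge5$, and $s_i\le q/4$ for all $i$.
\item[{\rm (A2)}] $d=3$, $s_0=q/2-1$ and $s_1=s_2=q/4$.
\end{itemize}
Then $\A(\lambda)$ has no dual hyperoval. Hence the dual plane of $\A(\lambda)$ contains no oval.
\end{theorem}

There are $q-1$ Andr\'e sets, so a suitable function $\lambda$ exists for each of these values of $q$ and $d$. Further, every composite $e\ge6$ can be written as $\kappa d$, where $\kappa\ge2$ and $d$ is either $4$ or an odd prime. So we have:

\begin{corollary}\label{cor:orders}
For every composite integer $e\ge6$, there is a projective plane of order $2^e$ that contains no oval.
\end{corollary}

Lemma~\ref{lem:equations} is proved in Section~\ref{sec:lemma}, and Theorem~\ref{mainthm} in Section~\ref{sec:theorem}. In Lemma~\ref{lem:vandermonde} we show that certain power sums of $\Delta$ can be non-zero on one Andr\'e set only if $\Delta$ is non-zero on at least half of the Andr\'e sets. In Lemma~\ref{lem:form} we use this to determine the form of $\Delta$. The case $\li\in\H$ is then excluded in Theorem~\ref{thm:in} by finding three concurrent lines of $\H$. The case $\li\notin\H$ is excluded in Theorem~\ref{thm:out} by counting slopes.

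\section{Proof of Lemma~\ref{lem:equations}}\label{sec:lemma}

We write the characteristic functions of lines as polynomials and compare coefficients. This is a standard technique for the codes of planes \cite{assmuskey}. Binary expansions of exponents are used in a similar way in Glynn's criterion for hyperovals of $\PG(2,2^e)$ \cite{glynn}.

For $I\subseteq\Z_e$, let $[I]=\sum_{s\in I}2^s$, where each $s$ is taken in $\{0,\ldots,e-1\}$. Then $[I+c]\equiv2^c[I]\pmod{n-1}$, and distinct proper subsets of $\Z_e$ give distinct residues modulo $n-1$. We first express (\ref{eq:link}) in terms of these subsets.

\begin{lemma}\label{lem:binary}
Let $j=[I]$ be even with $2\le j\le n-4$, and let $J=I\cup\{0\}$. Then $\tau$ is linked to $j$ if and only if $I+\kappa\tau\subset J$. In this case, $t(\tau,j)$ is the unique element of $J$ not in $I+\kappa\tau$.
\end{lemma}

\begin{proof}
The conditions on $j$ say that $I$ is non-empty, $0\notin I$, and $J\ne\Z_e$. Put $I'=I+\kappa\tau$. Then (\ref{eq:link}) is equivalent to
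\[
[I']+2^t\equiv[J]\pmod{n-1}.
\]
If $I'\subset J$, this holds with $t$ the remaining element of $J$.

Conversely, suppose the congruence holds. Assume that $t\in I'$, and let $c\ge1$ be least such that $t+c\notin I'$. Replace the elements $t,\ldots,t+c-1$ of $I'$ by the single element $t+c$ to obtain a set $I''$. Then $[I'']\equiv[I']+2^t\equiv[J]$, so $I''=J$. This is impossible, as $|I''|\le|I|<|J|$. Hence $t\notin I'$. Now $I'\cup\{t\}$ has $|J|$ elements, so it is a proper subset of $\Z_e$, and the congruence shows that it equals $J$.
\end{proof}

\begin{proof}{\bf of Lemma~\ref{lem:equations}}\hspace{0.5em}
Each point of $\li$ lies on zero or two lines of $\H$. So if $\li\in\H$, each slope occurs once. If $\li\notin\H$, the $n+2$ lines of $\H$ form $n/2+1$ parallel pairs. The two lines of a pair have distinct intercepts, whose sum is non-zero since $F$ has characteristic $2$. This proves part 1.

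For an affine line $\ell$, let $L_\ell$ be the function $x+b$, $y+b$ or $y+mx^{q^{\lambda(k)}}+b$ that defines it. Then $L_\ell^{\,n-1}$ is $0$ on $\ell$ and $1$ elsewhere. Every affine point lies on an even number of lines of $\H$, so the sum
\[
G=\sum_{\ell\in\H\setminus\{\li\}}L_\ell^{\,n-1}
\]
is constant on $F^2$. The monomials $x^{[X]}y^{[Y]}$, with $X,Y\subseteq\Z_e$, form a basis for the functions from $F^2$ to $F$. Hence every non-constant monomial has coefficient zero in $G$.

If $\ell$ has slope $m\in D_k$ and intercept $b$, then as a function on $F^2$,
\begin{equation}\label{eq:product}
L_\ell^{\,n-1}=\prod_{s\in\Z_e}\left(y^{2^s}+m^{2^s}x^{2^{s+\kappa\lambda(k)}}+b^{2^s}\right),
\end{equation}
where $s+\kappa\lambda(k)$ is reduced modulo $e$. The same formula holds for $m=0$, with the middle term omitted. The coefficient of $y^{n-2}$ is $b$ for each of these lines, and is $0$ for a line of slope $\infty$. This proves part 2.

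For part 3, let $I$ and $J$ be as in Lemma~\ref{lem:binary}, and put $X=I+\kappa\mu$ and $Y=\Z_e\setminus J$. Both sets are non-empty, so lines of slope $0$ or $\infty$ do not contribute to the coefficient of $x^{[X]}y^{[Y]}$. Consider a line of slope $m\in D_k$, and let $\tau=\mu-\lambda(k)$. To obtain $x^{[X]}y^{[Y]}$ from (\ref{eq:product}), we must take the first term from the factors with $s\in Y$, the second term from those with $s\in X-\kappa\lambda(k)=I+\kappa\tau$, and the third term from the rest. This can be done if and only if $I+\kappa\tau\subset J$. By Lemma~\ref{lem:binary}, the line contributes $m^{q^\tau j}b^{2^{t(\tau,j)}}$ if $\tau$ is linked to $j$, and contributes nothing otherwise. The map $b\mapsto b^{2^t}$ is additive, so summing over $\H$ gives part 3.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:theorem}

Throughout this section, $\H$ is a dual hyperoval of $\A(\lambda)$, and $\Delta$ is the function defined in Lemma~\ref{lem:equations}. We work towards a contradiction. Conditions (A1) and (A2) are not needed until Lemma~\ref{lem:form}.

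\subsection{Properties of linked elements}

The element $0$ is linked to every $j$, with $t(0,j)=0$. Also, $n-1$ divides $(q^\tau-1)\theta$. So the set of elements linked to $j$, and the numbers $t(\tau,j)$, depend only on the class of $j$ modulo $\theta$. The next lemma describes these sets, and counts the equations that are available for each class. Exponents of $q$ are read modulo $d$.

\begin{lemma}\label{lem:linked}
Suppose that $j\not\equiv0,-1\pmod\theta$.
\begin{enumerate}
\item The class of $j$ modulo $\theta$ contains an even integer $j_0$ such that $2\le j_0+2a\theta\le n-4$ for $0\le a<q/2-1$.
\item Suppose that a generator $\tau$ of $\Z_d$ is linked to $j$. Then
\[
j\equiv q^{-\tau}+q^{-2\tau}+\cdots+q^{-h\tau}\pmod\theta
\]
for some $h$ with $1\le h\le d-2$, and the only elements linked to $j$ are $0$ and $\tau$. Further, $j_0$ can be chosen so that part 1 holds for $0\le a<q/2$.
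\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\theta$ is odd and $n/2>(q/2-1)\theta$. So each class modulo $\theta$ contains at least $q/2-1$ of the even integers $0,2,\ldots,n-2$, and these occur at intervals of $2\theta$. The integers $0$ and $n-2$ lie in the excluded classes $0$ and $-1$. This proves part 1.

For part 2, reducing (\ref{eq:link}) modulo $q-1$ shows that $\kappa$ divides $t$. As $\tau$ is a generator, we have $2^t\equiv q^{-h\tau}\pmod{n-1}$ for some $h$ with $0\le h\le d-1$. The integer $j_0=q^{-\tau}+\cdots+q^{-h\tau}$ satisfies (\ref{eq:link}) with this value of $t$. Since $\gcd(q^\tau-1,n-1)=q-1$, it follows that $j\equiv j_0\pmod\theta$. If $h=0$ then $j_0=0$, and if $h=d-1$ then $j_0=\theta-1$. Hence $1\le h\le d-2$.

So $j_0$ is the sum of some, but not all, of the numbers $q,q^2,\ldots,q^{d-1}$. Thus $j_0$ is even and $q\le j_0\le\theta-1-q$. Hence $j_0+(q-2)\theta\le n-2-q$, which gives the last statement.

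Finally, by Lemma~\ref{lem:binary}, an element $\tau'$ is linked to $j_0$ if and only if
\[
\{-\tau,\ldots,-h\tau\}+\tau'\subset\{0,-\tau,\ldots,-h\tau\}
\]
in $\Z_d$. Order $\Z_d$ cyclically in steps of $-\tau$. The left side is an interval of $h\ge1$ elements. The right side is an interval of $h+1<d$ elements, so it contains only two intervals of $h$ elements. Hence $\tau'=0$ or $\tau'=\tau$.
\end{proof}

\subsection{The form of $\Delta$ on an Andr\'e set}

\begin{defn}
For $k\in\GF(q)^*$ and an integer $j$, let $S_k(j)=\sum_{m\in D_k}\Delta(m)m^j$.
\end{defn}

We have $S_k(j+\theta)=kS_k(j)$, so whether $S_k(j)$ vanishes depends only on $j$ modulo $\theta$. The set $D_k$ is a coset of the subgroup of $F^*$ of odd order $\theta$. So $\Delta$ is recovered from its power sums by
\begin{equation}\label{eq:inversion}
\Delta(m)=\sum_{j\bmod\theta}S_k(j)\,m^{-j}\qquad(m\in D_k).
\end{equation}
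The next lemma is the main step. Its proof is the Vandermonde argument behind the BCH bound.

\begin{lemma}\Large\normalsize\label{lem:vandermonde}
Suppose that $j\not\equiv0,-1\pmod\theta$ and $S_k(j)\ne0$. Let $C$ be the set of $z\in\GF(q)^*$ such that $\lambda(k)-\lambda(z)$ is linked to $j$. Then there are at least $q/2$ elements $z\in C$ such that $\Delta$ is not identically zero on $D_z$. If a generator of $\Z_d$ is linked to $j$, then there are at least $q/2+1$.
\end{lemma}

\begin{proof}
Let $u=q/2$ if a generator is linked to $j$, and let $u=q/2-1$ otherwise. Choose $j_0$ as in Lemma~\ref{lem:linked}. For $z\in C$, put
\[
c_z=\sum_{m\in D_z}m^{q^\tau j_0}\,\Delta(m)^{2^{t(\tau,j)}},\qquad\mbox{where }\tau=\lambda(k)-\lambda(z).
\]
Then $k\in C$ and $c_k=S_k(j_0)\ne0$. We apply Lemma~\ref{lem:equations}(3) with $\mu=\lambda(k)$ to each of the integers $j_0+2a\theta$, $0\le a<u$. As $m^{2a\theta q^\tau}=z^{2a}$ for $m\in D_z$, we obtain
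\[
\sum_{z\in C}c_z\,(z^2)^a=0\qquad(0\le a<u).
\]
The elements $z^2$ are distinct, so any $u$ columns of this system are linearly independent. Hence at least $u+1$ of the $c_z$ are non-zero. If $c_z\ne0$, then $\Delta$ is not identically zero on $D_z$.
\end{proof}

From now on we assume (A1) or (A2). It is convenient to subdivide the Andr\'e sets when $d=4$.

\begin{defn}
Let $Q=q^2$ if $d=4$, and let $Q=q$ otherwise. Put $\Theta=(n-1)/(Q-1)$, and for $z\in\GF(Q)^*$ let $E_z=\{m\in F:m^\Theta=z\}$. We call $\Delta$ {\em piecewise linear} if for each $z$ there are $\alpha_z,\beta_z\in F$ such that $\Delta(m)=\alpha_z+\beta_zm$ for all $m\in E_z$.
\end{defn}

Each $E_z$ has $\Theta$ elements and is contained in one Andr\'e set. Note that $\Theta$ is odd, $\Theta$ divides $\theta$, and $\Theta\ge Q+1$.

\begin{lemma}\label{lem:form}
\begin{enumerate}
\item If {\rm (A1)} holds, then $\Delta$ is piecewise linear.
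\item If {\rm (A2)} holds, then for each $k$ there are $\alpha_k,\beta_k,\gamma_k,\delta_k\in F$ such that
\[
\Delta(m)=\alpha_k+\beta_km+\gamma_km^{-q}+\delta_km^{q+1}\qquad(m\in D_k),
\]
and $\gamma_k=0$ whenever $\lambda(k)=1$. Moreover, either $\Delta$ is piecewise linear, or there are at least $q/2+1$ Andr\'e sets on which $\Delta$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S_k(j)\ne0$ with $j\not\equiv0,-1\pmod\theta$, and let $C$ be as in Lemma~\ref{lem:vandermonde}. If only $0$ were linked to $j$, then we would have $|C|=s_{\lambda(k)}<q/2$, contradicting that lemma. So some $\tau\ne0$ is linked to $j$. If $\tau$ is a generator of $\Z_d$, then Lemmas~\ref{lem:linked}(2) and~\ref{lem:vandermonde} give
\begin{equation}\label{eq:two}
s_{\lambda(k)}+s_{\lambda(k)-\tau}=|C|\ge q/2+1.
\end{equation}

Assume (A1). Then (\ref{eq:two}) is impossible, so $\tau$ is not a generator. Hence $d=4$ and $\tau=2$. Reducing (\ref{eq:link}) modulo $q^2-1$ shows that $t=0$ or $t=2\kappa$, and so $j\equiv0$ or $-1\pmod{q^2+1}$. Thus for each $d$ in (A1), the only non-zero terms of (\ref{eq:inversion}) have $j\equiv0$ or $-1\pmod\Theta$. As $m^\Theta$ is constant on $E_z$, part 1 follows.

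Assume (A2). Then $\tau$ is a generator, and $h=1$ in Lemma~\ref{lem:linked}(2). So either $\tau=2$ and $j\equiv q$, or $\tau=1$ and $j\equiv q^2$, modulo $\theta$. As $m^{-q^2}=k^{-1}m^{q+1}$ on $D_k$, equation (\ref{eq:inversion}) takes the stated form, with $\gamma_k=S_k(q)$ and $\delta_k=k^{-1}S_k(q^2)$. If $\lambda(k)=1$ and $\gamma_k\ne0$, then (\ref{eq:two}) gives $s_1+s_2\ge q/2+1$, contrary to (A2). Finally, if $\Delta$ is not piecewise linear, then some $\gamma_k$ or $\delta_k$ is non-zero, and the last statement follows from Lemma~\ref{lem:vandermonde}.
\end{proof}

\subsection{The line at infinity is not in $\H$}

\begin{theorem}\label{thm:in}
If {\rm (A1)} or {\rm (A2)} holds, then no dual hyperoval of $\A(\lambda)$ contains $\li$.
\end{theorem}

\begin{proof}
Suppose that $\li\in\H$. By Lemma~\ref{lem:equations}(1), for each $m\in D_k$ the line $y=mx^{q^{\lambda(k)}}+\Delta(m)$ belongs to $\H$.

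Assume (A1), and choose $z$ and $k$ with $E_z\subseteq D_k$. By Lemma~\ref{lem:form}(1), the lines of $\H$ with slopes in $E_z$ have equations
\[
y+\alpha_z=m\left(x^{q^{\lambda(k)}}+\beta_z\right).
\]
These $\Theta\ge3$ lines pass through a common point, a contradiction.

Assume (A2), and choose $k$ with $\lambda(k)=1$. Fix $m_0\in D_k$. The elements of $D_k$ are $m=m_0w^{q-1}$, where $w\in F^*$ is determined up to a factor in $\GF(q)^*$. By Lemma~\ref{lem:form}(2), the line of $\H$ with slope $m$ contains $(x,y)$ if and only if
\[
(y+\alpha_k)\,w+(x^q+\beta_k)\,m_0\,w^q+\delta_k\,m_0^{q+1}\,w^{q^2}=0.
\]
Choose $x$ and $y$ so that the coefficients of $w$, $w^q$ and $w^{q^2}$ are all equal. Then the equation holds for the $q^2-1$ non-zero elements $w$ with $w+w^q+w^{q^2}=0$. So $(x,y)$ lies on at least $q+1$ lines of $\H$, a contradiction.
\end{proof}

\subsection{Counting the slopes of $\H$}

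It remains to consider the case $\li\notin\H$. We show that if $\Delta$ is non-zero anywhere on $F^*$, then it is non-zero at more than $n/2+1$ slopes. For this we need the power sums whose exponents are multiples of $\Theta$. We use the convention $0^0=1$.

\begin{lemma}\label{lem:multiples}
For any function $\lambda$ and any dual hyperoval of $\A(\lambda)$, we have
\[
\sum_{m\in F}\Delta(m)\,m^{2a\Theta}=0\qquad(0\le a<Q/2).
\]
\end{lemma}

\begin{proof}
The case $a=0$ is Lemma~\ref{lem:equations}(2). Let $j=2a\Theta$ with $1\le a<Q/2$, so that $2\le j\le n-1-\Theta\le n-4$. If $\theta$ divides $j$, then $q^\tau j\equiv j\pmod{n-1}$ for all $\tau$. So every $\tau$ is linked to $j$ with $t=0$, and Lemma~\ref{lem:equations}(3) is the required equation.

Otherwise $d=4$, and $j\not\equiv0,-1\pmod\theta$ since $\Theta$ divides both $j$ and $\theta$. Now $q^2j\equiv j\pmod{n-1}$, so $0$ and $2$ are linked to $j$ with $t=0$. By Lemma~\ref{lem:linked}(2), neither $1$ nor $3$ is linked to $j$. Hence Lemma~\ref{lem:equations}(3), with $\mu=0$ and with $\mu=1$, shows that $\sum\Delta(m)m^j$ vanishes over the Andr\'e sets of even twist, and also over those of odd twist. Adding these two equations gives the result.
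\end{proof}

\begin{lemma}\label{lem:weights}
Suppose that $\Delta$ is piecewise linear, and let
\[
A=\{z\in\GF(Q)^*:\alpha_z\ne0\},\qquad B=\{z\in\GF(Q)^*:\beta_z\ne0\}.
\]
\begin{enumerate}
\item If $A$ is non-empty, then $|A|\ge Q/2$, and equality implies $\Delta(0)\ne0$.
\item If $B$ is non-empty, then $|B|\ge Q/2$, and equality implies $\Delta(\infty)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $E_z$ has odd size and its elements have sum zero, so $\sum_{m\in E_z}\Delta(m)=\alpha_z$. Put $\alpha_0=\Delta(0)$. Then Lemma~\ref{lem:multiples} becomes
\[
\sum_{z\in\GF(Q)}\alpha_z\,(z^2)^a=0\qquad(0\le a<Q/2).
\]
This is again a Vandermonde system, so a non-zero solution has at least $Q/2+1$ non-zero entries. This proves part 1.

For part 2, we interchange $x$ and $y$. This maps $\A(\lambda)$ to $\A(\lambda')$, where $\lambda'(k)=-\lambda(k^{-1})$, and maps $\H$ to a dual hyperoval with intercept function $\Delta'$ say. The slopes $0$ and $\infty$ are interchanged, so $\Delta'(0)=\Delta(\infty)$. A line with slope $m\in D_k$ and intercept $b$ is mapped to the line with slope $m'=m^{-\rho}$ and intercept $(b/m)^\rho$, where $\rho=q^{-\lambda(k)}$. The map $m\mapsto m'$ permutes the sets $E_z$, and for $m\in E_z$ we have
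\[
\Delta'(m')=\left(\Delta(m)/m\right)^\rho=\beta_z^\rho+\alpha_z^\rho\,m'.
\]
So $\Delta'$ is piecewise linear, with constant terms $\beta_z^\rho$. The proof of part 1 applies to $\Delta'$ and gives part 2.
\end{proof}

\begin{theorem}\label{thm:out}
If {\rm (A1)} or {\rm (A2)} holds, then $\A(\lambda)$ has no dual hyperoval $\H$ with $\li\notin\H$.
\end{theorem}

\begin{proof}
Suppose that $\li\notin\H$, and let $W$ be the number of slopes $m\in F\cup\{\infty\}$ with $\Delta(m)\ne0$. By Lemma~\ref{lem:equations}(1),
\begin{equation}\label{eq:count}
W=\frac n2+1=\frac{(Q-1)\Theta+3}{2}.
\end{equation}

We first show that $\Delta$ is piecewise linear. If not, then by Lemma~\ref{lem:form} we have $d=3$, and $\Delta$ is not identically zero on at least $q/2+1$ Andr\'e sets. On each of these, $m^q\Delta(m)$ is given by a non-zero polynomial of degree at most $2q+1$. So $\Delta$ is non-zero at $\theta-(2q+1)=q^2-q$ or more of its elements. Hence
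\[
W\ge\left(\frac q2+1\right)(q^2-q)=\frac n2+\frac{q^2}2-q>\frac n2+1,
\]
contradicting (\ref{eq:count}).

So we can define $A$ and $B$ as in Lemma~\ref{lem:weights}. If $z\in A\cup B$, then $\Delta$ has at most one zero on $E_z$, and it has none if $z$ lies in only one of $A$ and $B$. If $A\cup B$ is empty, then $W\le2$, contradicting (\ref{eq:count}). If $|A\cup B|>Q/2$, then
\[
W\ge\left(\frac Q2+1\right)(\Theta-1)=\frac n2+1+\frac{3\Theta-Q-5}{2},
\]
which contradicts (\ref{eq:count}) as $\Theta\ge Q+1$.

Hence $0<|A\cup B|\le Q/2$, and by Lemma~\ref{lem:weights}, each of $A$ and $B$ is either empty or of size exactly $Q/2$. If just one of them is non-empty, then one of $\Delta(0)$, $\Delta(\infty)$ is non-zero, and
\[
W\ge\frac Q2\,\Theta+1=\frac n2+1+\frac{\Theta-1}{2}.
\]
If both are non-empty, then $\Delta(0)$ and $\Delta(\infty)$ are both non-zero, and
\[
W\ge\frac Q2\,(\Theta-1)+2=\frac n2+1+\frac{\Theta-Q+1}{2}.
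\]
Each of these contradicts (\ref{eq:count}).
\end{proof}

Theorems~\ref{thm:in} and~\ref{thm:out} together prove Theorem~\ref{mainthm}.

\section{Conclusion}

Corollary~\ref{cor:orders} and the planes of order $16$ in \cite{prs} give a plane of order $2^e$ with no oval for every composite $e$. Our examples include some familiar planes. If $d$ is a prime dividing $q-1$, then the regular nearfield plane of order $q^d$ with kernel $\GF(q)$ is an Andr\'e plane with $s_i=(q-1)/d$ for all $i$. So for $q$ even, its dual has no oval when $d\ge5$, and also when $q=4$ and $d=3$. Our method says nothing about order $2^e$ with $e$ prime, where every Andr\'e plane is Desarguesian.

When $d=2$ the method gives a partial result. By Lemma~\ref{lem:linked}(2), only $0$ is linked to an integer $j\not\equiv0,-1\pmod\theta$. If $\lambda$ is not constant, then one of the two twists occurs at least once and fewer than $q/2$ times. By Lemma~\ref{lem:vandermonde} and (\ref{eq:inversion}), $\Delta$ has the form $\alpha+\beta m$ on each Andr\'e set with this twist. As in Theorem~\ref{thm:in}, it follows that no dual hyperoval contains $\li$. This applies in particular to the Hall planes of even order at least $16$. We do not know which of these planes have a dual hyperoval that avoids $\li$.

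Finally, in even order the tangents of an oval are concurrent, so the existence of an oval does not pass automatically from a plane to its dual. Our planes without ovals are dual translation planes, and Theorem~\ref{mainthm} makes no claim about ovals in $\A(\lambda)$ itself. It would be interesting to know whether some translation plane of even order contains no oval.

\end{document}
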